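\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\underline{p}}
\newcommand{\uq}{\underline{q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Fast mean-reverting jumps: a short proof]{Estimating the speed of fast mean-reverting jumps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deschatre, F\'eron and Hoffmann estimate the mean-reversion speed of a spike process added to a continuous It\^o semimartingale. Their main theorem gives a rate of convergence, a four-term expansion of the error and joint central limit theorems. We prove all these conclusions from one autoregressive identity, moment bounds and martingale arguments. The proof includes the detection of the jumps and allows for random drift and volatility. The theorem is false exactly as printed: two constants in its assumptions have to be matched to the detection threshold. We make this correction and show by counterexamples that it is needed for each of the two constants.
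\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Electricity spot prices often jump and then fall back within hours. Cartea and Figueroa \cite{CF} describe this by a mean-reverting jump diffusion, and Meyer-Brandis and Tankov \cite{MT} give the spikes a separate factor with its own speed. Deschatre, F\'eron and Hoffmann \cite{DFH} estimate this speed when the rest of the price is an unspecified continuous semimartingale. They locate the jumps by thresholding, after Mancini \cite{Man} and A\"\i t-Sahalia and Jacod \cite{AJ}, and then measure the slope of the price just after each jump.

The only proof of their main theorem that we know of is the original one. It controls the spikes through a level-crossing formula for shot noise. It then studies an oracle estimator by means of three approximation lemmas, explicit computations on double Poisson integrals and a limit theorem of Peccati and Taqqu \cite{PT}. A second expansion compares the oracle with the actual estimator. Our aim is a complete proof that needs none of these steps. Statements of \cite{DFH} are quoted from the arXiv version.

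\subsection{Main results}

\subsubsection*{The model}
On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$, let $X=X^c+Z^\beta$, where
\[
X^c_t=X^c_0+\int_0^t\mu_r\,dr+\int_0^t\sigma_r\,dW_r,\qquad
Z^\beta_t=\int_0^t\!\int_\R xe^{-\beta_n(t-r)}\,\up(dr,dx).
\]
The processes $\mu$ and $\sigma$ are adapted and c\`adl\`ag, and $W$ is a Brownian motion. The Poisson measure $\up$ is independent of $W$ and has intensity $\uq=\lambda_n\,dt\otimes\nu(dx)$, for a probability measure $\nu$.

\subsubsection*{Statistical setting}
The data are $X_{i\Delta_n}$ for $0\le i\le n$, with $\Delta_n=1/n$. We write $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ and set $\Delta^n_{n+1}X=0$. The parameters $\lambda_n$ and $\beta_n$ vary with $n$, whereas $X^c$ and $\nu$ do not.

\subsubsection*{Statistical results}
Theorem \ref{main} contains every conclusion of the main theorem of \cite{DFH}. Its hypotheses differ from the printed ones by two multiplicative constants. Without this change the theorem is false (Proposition \ref{counter}). In most regimes the change costs nothing (Remark \ref{free}).

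Three observations shorten the proof. First, $Z^\beta$ is an autoregression on the grid. The error of the actual estimator is therefore a bilinear form in independent variables plus two Brownian sums, and no oracle is needed. Second, the assumptions force $\lambda_n^2\Delta_n\to0$. After centring, all terms of the bilinear form but one are then negligible against the Brownian noise, so they need only crude bounds. The remaining term is a martingale. Third, conditioning on the jumps separates the Brownian and Poisson limit theorems.

The estimator, the detection rules, the relation \eqref{onestep} and the four sources of error come from \cite{DFH}, as does the idea behind our analysis of the second detection rule. The centring is Hoeffding's decomposition \cite{Hoe}. Treating its degenerate part as a martingale is classical, see Hall \cite{Hall}. The Brownian step is a conditional version of a theorem of Rootz\'en \cite{Roo}, which we prove directly.

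\subsection{Organisation of the paper}
Section \ref{results} states the assumptions and the results. Section \ref{threshold} discusses the two constants. All proofs are in Section \ref{proofs}.

\section{Statistical results}\label{results}

\subsection{Model assumptions}

We write $f\star\nu=\int f\,d\nu$ and
\[
a=|x|\star\nu,\quad m=x\star\nu,\quad m_2=x^2\star\nu,\quad \kappa=\sgn(x)\star\nu,\quad
\Sigma=\Big(\int_0^1\sigma_t^2dt\Big)^{1/2}.
\]

The link between $\up$ and the filtration is left implicit in \cite{DFH}. We understand independence in the filtered sense: $W$ remains a Brownian motion when the Poisson measures, one for each $n$, are added to $\mathcal F_0$. \emph{From now on they are $\mathcal F_0$-measurable.} This covers Poisson measures independent of $(W,\mu,\sigma)$. It also covers independent thinnings of one $(\mathcal F_t)$-Poisson measure, so that $\mu$ and $\sigma$ may react to the spikes. The proofs in \cite{DFH} are written for $\mu=0$ and deterministic $\sigma$, where this convention is no restriction.

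\begin{assumption}\label{A1}
The process $\sigma$ is continuous. There are constants such that $0<\underline\sigma\le|\sigma_t|\le\bar\sigma$ and $|\mu_t|\le c_0$ on $[0,1]$. Moreover $\nu(\{0\})=0$ and $m_2<\infty$.
\end{assumption}

\begin{assumption}\label{A2}
The parameters satisfy $\liminf_n\lambda_n>0$, $\lambda_n\lesssim\beta_n$ and $\lambda_n\Delta_n\to0$, and $b_n=\beta_n\Delta_n$ is bounded.
\end{assumption}

Fix $\varpi\in(0,1/2)$, a threshold $v_n\asymp\Delta_n^{-\varpi}$ and constants $K_0,K_1>0$. Put $u_n=\Delta_n^{1/2-\varpi}$.

\begin{assumption}\label{A3}
We have $\lambda_n\nu(|x|<K_0u_n)\to0$, and one of the following holds.
\begin{itemize}
\item[(I)] $\lambda_n^2\Delta_n\to0$ and $\lambda_n\nu(|x|>K_1u_n/b_n)\to0$.
\item[(II)] For some integers $k_n\ge1$,
\[
\lambda_n^2\Delta_nk_n^2\to0,\qquad
\lambda_n\nu(|x|>e^{b_nk_n}u_n)\to0,\qquad
\lambda_ne^{-(\beta_n\Delta_n^{1-\varpi})^2}\to0.
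\]
\end{itemize}
\end{assumption}

These assumptions are made in \cite{DFH} with $K_0=K_1=1$, whatever the threshold. Our correction ties the constants to $v_n$.

\begin{assumption}\label{A4}
For large $n$, we have $K_0\ge2e^{b_n}v_n\Delta_n^\varpi$, together with $K_1\le\frac\varpi4v_n\Delta_n^\varpi$ in case \textup{(I)} and $K_0\ge4\bar\sigma e^{2b_n}$ in case \textup{(II)}.
\end{assumption}

\subsection{Estimation of the jump times}

In case (I), an index $i\in\{1,\dots,n\}$ is \emph{selected} if $|\Delta_i^nX|>v_n\sqrt{\Delta_n}$. In case (II), we also require $\Delta_i^nX\,\Delta_{i+1}^nX<0$. Let $\widehat S$ be the set of selected indices and $\widehat\lambda_n$ its cardinality. Let $S$ be the set of indices $i$ such that the cell $C_i=((i-1)\Delta_n,i\Delta_n]$ contains a jump.

\begin{proposition}\label{detect}
Let Assumptions \ref{A1}--\ref{A4} hold. With probability tending to one, $\widehat S=S$, and for each $i\in S$ the cell $C_i$ contains a single jump, which has the sign of $\Delta_i^nX$.
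\end{proposition}

\subsection{Estimation of $\beta_n$}

On $\{\widehat\lambda_n>0\}$, the estimator of \cite{DFH} is $\widehat\beta_n=-\Delta_n^{-1}\log\max\{\widehat\rho,\Delta_n\}$, where
\[
\widehat\rho=1+\frac1D\sum_{i\in\widehat S}\sgn(\Delta_i^nX)\Big(\Delta_{i+1}^nX+2\Delta_n\sum_{j\in\widehat S,\,j<i}\Delta_j^nX\Big),\qquad
D=\sum_{i\in\widehat S}|\Delta_i^nX|.
\]
Fix any real constant $\gamma$ and define
\[
\mathcal M_n=e^{b_n}\frac{\lambda_n}{\beta_n}\frac{m\kappa}{a}\Big(\frac{e^{b_n}-1}{b_n}-1\Big),
\]
\begin{align*}
\V_n^{(1)}&=e^{b_n}\frac{\gamma\sqrt{\lambda_n}}{\sqrt3\,a\beta_n},&
\V_n^{(2)}&=e^{b_n}\min\Big\{\Big(\frac{m_2}{2a^2\beta_n}\,\frac{1-e^{-2b_n}}{2b_n}\Big)^{1/2},\frac{\lambda_n}{\beta_n}\Big\},\\
\V_n^{(3)}&=\frac{e^{b_n}b_n}{1-e^{-b_n}}\,\frac{\Sigma}{a\beta_n\sqrt{\lambda_n\Delta_n}},&
\V_n^{(4)}&=e^{b_n}\frac{\Sigma\sqrt{\Delta_n}}{a\sqrt{\lambda_n}}.
\end{align*}

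\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A4} hold, and suppose that $\beta_n\sqrt{\lambda_n\Delta_n}\to\infty$. Then, on $\{\widehat\lambda_n>0\}$,
\begin{equation}\label{rate}
\frac{\widehat\beta_n-\beta_n}{\beta_n}
=O_\PP\Big(\lambda_n\Delta_n+\frac1{\beta_n\sqrt{\lambda_n\Delta_n}}+\min\Big\{\frac1{\sqrt{\beta_n}},\frac{\lambda_n}{\beta_n}\Big\}\Big).
\end{equation}
Moreover, there are random vectors $\J_n\in\R^4$ with the following properties.
\begin{itemize}
\item[i)] The sequence $\J_n$ is bounded in probability and, on $\{\widehat\lambda_n>0\}$,
\begin{equation}\label{expansion}
\frac{\widehat\beta_n-\beta_n}{\beta_n}=\mathcal M_n+\sum_{l=1}^4\V_n^{(l)}\J_n^{(l)}.
\end{equation}
\item[ii)] If $\lambda_n\to\infty$, then $(\J_n^{(1)},\J_n^{(3)},\J_n^{(4)})\to\mathcal N(0,\mathrm{Id}_{\R^3})$ in distribution.
\item[iii)] If in addition $\beta_n/\lambda_n^2\to0$ and $x^4\star\nu<\infty$, then $\J_n\to\mathcal N(0,\mathrm{Id}_{\R^4})$ in distribution.
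\end{itemize}
\end{theorem}

We compare this with the statement in \cite{DFH}. {\bf 1)} Item ii) contains their items ii) and iii), without the third moment and non-degeneracy conditions. Item iii) contains their item iv). {\bf 2)} They take $\gamma^2=\kappa^2m_2+m^2-2\kappa m_2$. For positive jumps this is minus the variance of $\nu$, so it appears to be a misprint, see Remark \ref{gamma}. Allowing any real $\gamma$ covers the printed value whenever it makes sense, as well as the corrected one. {\bf 3)} As in \cite{DFH}, equation \eqref{expansion} alone does not determine $\J_n$. We construct it explicitly.

\section{Choice of the threshold $v_n$}\label{threshold}

\begin{remark}\label{free}\upshape
Suppose that $\lambda_n\lesssim\lambda_{\lfloor n/2\rfloor}$, as is the case for bounded or regularly varying intensities. Since $u_{\lfloor n/2\rfloor}\ge2^{1/2-\varpi}u_n$, the condition $\lambda_n\nu(|x|<K_0u_n)\to0$ holds for all $K_0$ once it holds for one. The printed assumptions then suffice for Theorem \ref{main} in case (II). They suffice in case (I) if $v_n\ge(4/\varpi)\Delta_n^{-\varpi}$.

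Suppose further that $\beta_n\asymp n^\alpha$. Case (I) forces $\alpha\le1/2+\varpi$. If this inequality is strict, comparing $n$ with $\lfloor n/2^j\rfloor$ for a large fixed $j$ shows that $K_1$ is immaterial too. So the correction only affects the boundary $\alpha=1/2+\varpi$ with a low threshold, which is the setting of example a) below.
\end{remark}

\begin{proposition}\label{counter}
Let $X^c=W$ and $v_n=\Delta_n^{-\varpi}$. Assumptions \ref{A1}--\ref{A3} with $K_0=K_1=1$, together with $\beta_n\sqrt{\lambda_n\Delta_n}\to\infty$, do not imply \eqref{rate}. They are satisfied by
\begin{itemize}
\item[a)] an example of type \textup{(I)}, valid for every $K_0$, with $\liminf_n\PP(\widehat\lambda_n>0,\,\widehat\beta_n<0)>0$;
\item[b)] an example of type \textup{(II)}, where $K_1$ plays no role, in which \eqref{rate} fails.
\end{itemize}
\end{proposition}

\section{Proofs}\label{proofs}

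We drop the index $n$ where convenient, and write w.h.p.\ for ``with probability tending to one''. Set
\[
\rho=e^{-b},\qquad s=1-\rho,\qquad \tau=v_n\sqrt\Delta\asymp u.
\]
Then $\rho$ is bounded away from $0$ and $\rho b\le s\le b$. In both cases of Assumption \ref{A3} we have $\lambda^2\Delta\to0$.

Let $(T_q,\xi_q)_{q\le N}$ be the times and sizes of the jumps in $[0,1]$, and let $N_i$ be the number of jumps in $C_i$. Put
\[
\eps_i=\sum_{T_q\in C_i}\sgn(\xi_q),\quad
\eta_i=\sum_{T_q\in C_i}\xi_qe^{-\beta(i\Delta-T_q)},\quad
Y_i=\Delta_i^nX^c,\quad Z_i=Z^\beta_{i\Delta}.
\]
The triples $(N_i,\eps_i,\eta_i)$ are independent and identically distributed, $Z_0=0$, and
\begin{equation}\label{AR}
Z_i=\rho Z_{i-1}+\eta_i,\qquad \Delta_i^nX=\eta_i-sZ_{i-1}+Y_i.
\end{equation}
The $r$-th cumulant of $\int f\,d\up$ is $\int f^rd\uq$. Hence $\eps_i$ and $\eta_i$ have first absolute moments and variances $O(\lambda\Delta)$, and
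\begin{equation}\label{moments}
\E|Z_i|\le\frac{a\lambda}\beta,\qquad \Var Z_i=\frac{m_2\lambda}{2\beta}(1-\rho^{2i}).
\end{equation}

Let $A$ be the event that no two jumps fall in the same cell or in adjacent cells, and that none falls in $C_n$. The expected number of pairs of jumps within distance $\delta$ is at most $\lambda^2\delta$, so $\PP(A^c)\le2\lambda^2\Delta+\lambda\Delta\to0$.

Finally, the exponential inequality for continuous martingales gives
\begin{equation}\label{gauss}
\PP(|Y_i|>c_0\Delta+y\mid\mathcal F_0)\le2e^{-y^2/(2\bar\sigma^2\Delta)},\qquad y>0.
\end{equation}
In particular $\max_i|Y_i|\le\Delta^{(1-\varpi)/2}=o(\tau)$ w.h.p.

\subsection{Proof of Proposition \ref{detect}}

We may assume that $A$ and the last bound hold, and that $|\xi_q|\ge K_0u$ for all $q$. By Assumption \ref{A4},
\begin{equation}\label{big}
\eps_i\eta_i\ge\rho K_0u\ge2\tau\qquad(i\in S).
\end{equation}

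\subsubsection*{Case \textup{(I)}}
By \eqref{AR} and \eqref{big}, it is enough to show that $\max_is|Z_i|\le\tau/2$ w.h.p. Put $\ell=\varpi\tau/4\ge K_1u$. W.h.p.\ every jump satisfies $b|\xi_q|\le\ell$, and then $s|Z_i|\le\ell\int f_i\,d\up$, where
\[
f_i(t,x)=\ell^{-1}b|x|\,e^{-\beta(i\Delta-t)}\one_{\{b|x|\le\ell,\ t\le i\Delta\}}\in[0,1].
\]
We have $\int f_i\,d\uq\le a\lambda\Delta/\ell=o(n^{-\varpi})$. Take $z=n^\varpi$. Convexity gives $z^{f_i}-1\le zf_i$, so for large $n$
\[
\E\,z^{\int f_id\up}=\exp\int(z^{f_i}-1)\,d\uq\le2 .
\]
By Markov's inequality, $\PP(\int f_i\,d\up>2/\varpi)\le2n^{-2}$. Summing over $i$ proves the claim.

\subsubsection*{Case \textup{(II)}}
Since $\liminf\lambda>0$, the last two conditions in (II) give $bk\to\infty$ and $bu/\sqrt\Delta=\beta\Delta^{1-\varpi}\to\infty$. W.h.p.\ all jumps satisfy $|\xi_q|\le e^{bk}u$ and are more than $4k\Delta$ apart. As $4kr-2\ge2kr$ for $r\ge1$, we obtain
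\begin{equation}\label{calm}
|Z_j|\le e^{bk}u\sum_{r\ge1}e^{-2bkr}=o(u)\qquad\text{if }j+1\in S\text{ or }j+2\in S.
\end{equation}
The set $S$ is $\mathcal F_0$-measurable, with expected size at most $\lambda$. So \eqref{gauss} with $y=\sqrt2\,\bar\sigma bu$ and the last condition in (II) show that $\max_{i\in S}|Y_{i+1}|<2\bar\sigma bu$ w.h.p.

Let $i\in S$. By \eqref{big} and \eqref{calm}, we have $\eps_i\Delta_i^nX>\tau$ and
\[
s\,\eps_iZ_i\ge\rho b\cdot\rho K_0u/2\ge2\bar\sigma bu .
\]
Thus $\Delta_{i+1}^nX=Y_{i+1}-sZ_i$ has sign $-\eps_i$, and $i$ is selected.

Now let $i\notin S$ with $i<n$ and $|\Delta_i^nX|>\tau$. Then $s|Z_{i-1}|>\tau/2$, so $i+1\notin S$ by \eqref{calm}. The increments $Y_i-sZ_{i-1}$ and $Y_{i+1}-\rho sZ_{i-1}$ therefore both have the sign of $-Z_{i-1}$, and $i$ is not selected. The index $n$ is never selected. \qed

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Preparation for the proof}
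The hypotheses imply $\beta\to\infty$. We have
\[
\V^{(2)}\asymp\min\{\beta^{-1/2},\lambda/\beta\},\qquad
\V^{(3)}=\frac{e^b\,\Sigma\sqrt{\lambda\Delta}}{sa\lambda}\asymp\frac1{\beta\sqrt{\lambda\Delta}},\qquad
\V^{(4)}=s\V^{(3)},
\]
and all three tend to $0$. Since $\lambda^2\Delta\to0$, the other two coefficients are dominated:
\begin{equation}\label{dominated}
\frac{|\V^{(1)}|}{\V^{(3)}}\lesssim\lambda\sqrt\Delta\to0,\qquad
|\mathcal M_n|\lesssim\lambda\Delta=\frac{b\lambda}{\beta}=\Big(\frac{b\lambda^2\Delta}{\beta}\Big)^{1/2}=o(\beta^{-1/2}).
\end{equation}
In particular $\mathcal M_n=O(\V^{(2)})$.

We use the martingale central limit theorem (\cite{Reb}, \cite[Chapter 5, \S5]{LS}) in the following form. \emph{Let $g_n(t,x)$, $t\le1$, be predictable for the natural filtration of $\up$, with $\E\int g_n^2\,d\uq<\infty$. Suppose that, in probability, $\int g_n^2\,d\uq$ tends to a constant $c$ and $\int g_n^2\one_{\{|g_n|>\delta\}}d\uq\to0$ for every $\delta>0$ (Lindeberg's condition). Then $\int g_n\,d(\up-\uq)\to\mathcal N(0,c)$ in distribution.}

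\medskip
\noindent{\it Step 1). An identity for the estimator.}
We work on the intersection of $A$ with the event of Proposition \ref{detect}. For $i\in S$ we have $\eta_{i+1}=0$, so \eqref{AR} gives
\begin{equation}\label{onestep}
\Delta_{i+1}^nX+s\Delta_i^nX=Y_{i+1}+sY_i-sZ_{i-1}.
\end{equation}
Also,
\[
\sum_{j\in S}|\Delta_j^nX-\eta_j|\le R:=\sum_{j=1}^nN_j(|Y_j|+s|Z_{j-1}|).
\]
The variable $N_j$ is $\mathcal F_0$-measurable and independent of $Z_{j-1}$. Hence $\E R\lesssim\lambda\sqrt\Delta+\lambda^2\Delta\to0$.

Multiply \eqref{onestep} by $\eps_i$, sum over $i\in S$, and insert $Z_{i-1}=\sum_{j<i}\rho^{i-1-j}\eta_j$. The definition of $\widehat\rho$ becomes
\begin{equation}\label{identity}
(\rho-\widehat\rho)D=U-\sum_{i\in S}\eps_i(Y_{i+1}+sY_i)+O(\Delta NR),
\end{equation}
where $\Delta NR=o_\PP(\lambda\Delta)$ and
\[
U=\sum_{1\le j<i\le n}w_{ij}\,\eps_i\eta_j,\qquad w_{ij}=s\rho^{i-1-j}-2\Delta .
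\]

\medskip
\noindent{\it Step 2). Centring the bilinear form.}
The $i$-th row of $w$ has sum $\alpha_i=1-\rho^{i-1}-2(i-1)\Delta\in[-2,1]$, and the $j$-th column has sum $\alpha_{n+1-j}$. The total sum is $1-(1-\rho^n)/s$, of modulus at most $1/s$. Write a bar for a mean and a tilde for a centred variable, and put $Q=\sum_i\tilde\eps_i\tilde Z_{i-1}$. Then
\begin{equation}\label{hoeffding}
U-sQ=\bar\eps\bar\eta\sum_i\alpha_i+\bar\eta\sum_i\alpha_i\tilde\eps_i+\bar\eps\sum_j\alpha_{n+1-j}\tilde\eta_j-2\Delta\sum_{j<i}\tilde\eps_i\tilde\eta_j .
\end{equation}
The first term is $O(\lambda^2\Delta^2/s)=O(\lambda\Delta)$, because $\lambda\lesssim\beta$. Each of the other three has orthogonal summands, so their $L^2$ norms are $O(\lambda^{3/2}\Delta)$, $O(\lambda^{3/2}\Delta)$ and $O(\lambda\Delta)$. As $\lambda^2\Delta\to0$,
\begin{equation}\label{U}
U=sQ+o_\PP(\sqrt{\lambda\Delta}).
\end{equation}
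Since $\tilde\eps_i$ is independent of the earlier cells, \eqref{moments} gives $\E Q^2\lesssim\lambda^2/\beta$ and $\E|Q|\lesssim\lambda^2/\beta$. Therefore
\begin{equation}\label{Q}
Q/\lambda=O_\PP(\V^{(2)}).
\end{equation}

\medskip
\noindent{\it Step 3). The expansion.}
Define the $\mathcal F_0$-measurable step functions
\[
\phi_3=-\frac{\one_A}{\sqrt{\lambda\Delta}}\sum_{i<n}\eps_i\one_{C_{i+1}},\qquad
\phi_4=-\frac{\one_A}{\sqrt{\lambda\Delta}}\sum_{i<n}\eps_i\one_{C_i}.
\]
They have disjoint supports and $\int_0^1\phi_l^2\,dt\le N/\lambda$. So the variables
\[
G_l=\Sigma^{-1}\int_0^1\phi_l\,\sigma\,dW,\qquad l=3,4,
\]
are bounded in $L^2$. The drift contributes at most $2c_0N\Delta=o_\PP(\sqrt{\lambda\Delta})$ to \eqref{identity}. With \eqref{U} we get
\begin{equation}\label{E}
\mathcal E:=\frac{e^b(\rho-\widehat\rho)D}{sa\lambda}=\frac{e^bQ}{a\lambda}+\V^{(3)}\big(G_3+o_\PP(1)\big)+\V^{(4)}G_4 .
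\end{equation}
By \eqref{Q}, $\mathcal E=O_\PP(\V^{(2)}+\V^{(3)})=o_\PP(1)$.

Next, $D$ is within $R$ of $\sum_i\sum_{T_q\in C_i}|\xi_q|e^{-\beta(i\Delta-T_q)}$. This sum has mean $sa\lambda/b$ and variance at most $m_2\lambda$. Hence $\Gamma_0=sa\lambda/(bD)$ tends to $1$ in probability if $\lambda\to\infty$. If $\lambda$ is bounded, then $\Gamma_0=O_\PP(1)$ on $\{N\ge1\}$, because $D\ge\rho|\xi_1|-R$ there and $\nu(\{0\})=0$. Passing to subsequences, $\Gamma_0=O_\PP(1)$ on $\{\widehat\lambda_n>0\}$ in all cases.

It follows that $1-\widehat\rho/\rho=b\,\Gamma_0\mathcal E=o_\PP(1)$, so the truncation of $\widehat\rho$ at $\Delta$ is inactive. On $\{\widehat\lambda_n>0\}$, outside an event of vanishing probability, we obtain
\begin{equation}\label{final}
\frac{\widehat\beta_n-\beta}{\beta}=-\frac1b\log(1-b\,\Gamma_0\mathcal E)=\Gamma\mathcal E,\qquad \Gamma=\Gamma_0(1+o_\PP(1)).
\end{equation}
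This proves \eqref{rate}. We set $\Gamma=1$ wherever it has not been defined.

\medskip
\noindent{\it Step 4). The Brownian terms.}
Let $\lambda\to\infty$, and let $\Xi=\Xi_n$ be $\mathcal F_0$-measurable with $|\Xi|\le1$. We claim that for every $\theta=(\theta_3,\theta_4)\in\R^2$,
\begin{equation}\label{brownian}
\E\big[\Xi\big(e^{\ii(\theta_3G_3+\theta_4G_4)}-e^{-|\theta|^2/2}\big)\big]\to0 .
\end{equation}
Put $\phi=(\theta_3\phi_3+\theta_4\phi_4)\one_{\{N\le2\lambda\}}$, so that $\int_0^1\phi^2dt\le2|\theta|^2$. The measure $\lambda^{-1}\sum_q\delta_{T_q}$ gives each interval a mass that tends in probability to its length. Since $\sigma$ has continuous paths,
\begin{equation}\label{bracket}
\int_0^1\phi^2\sigma^2dt=\frac{|\theta|^2}{\lambda}\sum_q\sigma^2_{T_q}+o_\PP(1)=|\theta|^2\Sigma^2+o_\PP(1).
\end{equation}
The process $L_t=\exp(\ii\int_0^t\phi\sigma\,dW+\frac12\int_0^t\phi^2\sigma^2dr)$ is bounded uniformly in $n$. By It\^o's formula, $L_1-1=\ii\int_0^1L\phi\sigma\,dW$.

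Fix a bounded real variable $F$. Let $\int_0^1\psi\,dW$ be its orthogonal projection on the closed space of square-integrable It\^o integrals; $\psi$ does not depend on $n$. It\^o's isometry and the Cauchy--Schwarz inequality give
\[
\big|\E[F\,\Xi(L_1-1)]\big|=\Big|\E\int_0^1\psi\,\Xi L\phi\sigma\,dt\Big|
\lesssim\Big(\E\int_0^1\psi^2\one_{\{\phi\ne0\}}dt\Big)^{1/2}\to0,
\]
because $\{\phi\ne0\}$ has Lebesgue measure at most $4\lambda\Delta$. Replace $F$ by $Fe^{-|\theta|^2\Sigma^2/2}$ and use \eqref{bracket}. With $H=\Sigma\,(G_3,G_4)$, this yields
\[
\E\big[F\,\Xi\big(e^{\ii\theta\cdot H}-e^{-|\theta|^2\Sigma^2/2}\big)\big]\to0 .
\]
Taking indicators for $F$ extends this to random $\theta$ with finitely many values. As $\E|H|$ and $\Sigma$ are bounded, uniform approximation extends it to bounded random $\theta$. The choice of $\theta/\Sigma$ gives \eqref{brownian}.

\medskip
\noindent{\it Step 5). The Poisson terms.}
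Fix any $h$ of norm one in $L^2([0,1]\times\R,dt\otimes\nu)$; Remark \ref{gamma} gives the natural choice. Put $\zeta_i=(2\beta/(m_2\lambda))^{1/2}\tilde Z_i$. For $l=1,2$, let $G_l=\int g_l\,d(\up-\uq)$, where
\[
g_1=\lambda^{-1/2}h,\qquad g_2(t,x)=\lambda^{-1/2}\sgn(x)\,\zeta_{i-1}\quad(t\in C_i).
\]
Thus $G_2=(2\beta/m_2)^{1/2}Q/\lambda$. We have $\E G_1^2=\int g_1^2\,d\uq=1$. If $\lambda\to\infty$, then $g_1$ satisfies Lindeberg's condition by dominated convergence, and $G_1\to\mathcal N(0,1)$.

Now assume the conditions of iii). By \eqref{moments} and the formula for the fourth cumulant,
\[
\E\zeta_i^2=1-\rho^{2i},\qquad \E\zeta_i^4\lesssim1+\beta/\lambda .
\]
For $j\ge i$, the variable $\zeta_j-\rho^{j-i}\zeta_i$ is centred and independent of $\zeta_i$. Hence
\[
\Cov(\zeta_i^r,\zeta_j^r)=\rho^{r(j-i)}\Var(\zeta_i^r),\qquad r=1,2.
\]
Note also that $\Delta\sum_j\rho^{|i-j|}\le2\Delta/s\lesssim1/\beta$. Three estimates follow.
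\begin{itemize}
\item The variable $\int g_2^2\,d\uq=\Delta\sum_i\zeta_{i-1}^2$ has mean $1+O(1/\beta)$ and variance $O(1/\beta+1/\lambda)$. It tends to $1$.
\item We have $\int g_1g_2\,d\uq=\sum_ih_i\zeta_{i-1}$ with $h_i=\int_{C_i}\int h\sgn(x)\,d\nu\,dt$, and $\sum_ih_i^2\le\Delta$ by the Cauchy--Schwarz inequality. Its second moment is at most $\sum_{i,j}h_i^2\rho^{|i-j|}\lesssim1/\beta\to0$.
\item We have $\E\int g_2^4\,d\uq\lesssim1/\lambda+\beta/\lambda^2\to0$, so $g_2$ satisfies Lindeberg's condition.
\end{itemize}
Lindeberg's condition is preserved by linear combinations. The martingale central limit theorem, applied to $\theta_1g_1+\theta_2g_2$, gives $(G_1,G_2)\to\mathcal N(0,\mathrm{Id}_{\R^2})$.

\subsubsection*{Completion of the proof}
Set
\[
\J_n^{(1)}=G_1,\qquad
\J_n^{(2)}=\frac1{\V^{(2)}}\Big(\Gamma\frac{e^bQ}{a\lambda}-\mathcal M_n\Big),\qquad
\J_n^{(4)}=\Gamma G_4 .
\]
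Define $\J_n^{(3)}$ by \eqref{expansion} on $\{\widehat\lambda_n>0\}$, and as $G_3$ elsewhere. By \eqref{E}, \eqref{final} and \eqref{dominated}, we have $\J_n^{(3)}=\Gamma G_3+o_\PP(1)$. By \eqref{Q} and \eqref{dominated}, $\J_n^{(2)}=O_\PP(1)$. This proves i).

If $\lambda\to\infty$, then $\Gamma\to1$ in probability. Step 5 and \eqref{brownian} with $\Xi=e^{\ii\theta_1G_1}$ give ii).

Under the conditions of iii), we have $b=(\beta/\lambda^2)\lambda^2\Delta\to0$ and $\beta^{-1/2}=o(\lambda/\beta)$. Thus $\V^{(2)}\sim(m_2/(2a^2\beta))^{1/2}$, and $\J_n^{(2)}=G_2+o_\PP(1)$ by \eqref{dominated}. Step 5 and \eqref{brownian} with $\Xi=e^{\ii(\theta_1G_1+\theta_2G_2)}$ give iii). \qed

\begin{remark}\label{gamma}\upshape
The choices of $\gamma$ and $h$ are free because $\V^{(1)}=o(\V^{(3)})$. The natural ones can be read off \eqref{hoeffding}. When $b\to0$, its two linear terms add up to
\[
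\lambda\Delta\int(2t-1)\big(\kappa x-m\sgn(x)\big)\,d(\up-\uq)+o_\PP(\lambda^{3/2}\Delta).
\]
Take $\gamma^2=(\kappa x-m\sgn(x))^2\star\nu=\kappa^2m_2+m^2-2\kappa ma$. If $\gamma\ne0$, take $h=\sqrt3(2t-1)(\kappa x-m\sgn(x))/\gamma$. The linear terms then contribute $\V^{(1)}(G_1+o_\PP(1))$ to $\mathcal E$.
\end{remark}

\subsection{Proof of Proposition \ref{counter}}

\subsubsection*{Example \textup{a)}}
Take $\nu=\delta_1$, $\lambda=1$, $\varpi=1/4$ and $\beta=n^{3/4}$. Then $b=u=\tau=n^{-1/4}$ and $b^2=\sqrt\Delta$. Both $\nu$-masses required in case (I) vanish for large $n$, and $\beta\sqrt{\lambda\Delta}=n^{1/4}$.

Consider the event that there is exactly one jump, in a cell $C_j$ with $j\le n/2$, that $Y_{j+1}$ and $Y_{j+2}$ are below $-3\sqrt\Delta$, and that $\max_i|Y_i|\le\Delta^{3/8}=o(b)$. Its probability is bounded away from $0$ for large $n$.

On this event the first selected index is $j$. For $i=j+1,j+2$ we have $sZ_{i-1}\ge b\rho^3\ge b-3b^2$, so these indices are selected too. Any selected $i>j$ has $Z_{i-1}=1-o(1)$. There are thus $o(1/b)$ of them, and for each one both $\Delta_i^nX$ and $\Delta_{i+1}^nX$ equal $-b+o(b)$, uniformly in $i$. In particular $D=1+o(1)$ and $2\Delta D=o(b)$.

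In the sum defining $\widehat\rho$, the index $j$ contributes $-b+o(b)$. Every other selected index contributes $b+o(b)$, and there are at least two. Hence $\widehat\rho>1$ and $\widehat\beta_n<0$.

\subsubsection*{Example \textup{b)}}
Take $\beta=n$, $\varpi=1/10$ and $k=\lceil\log n\rceil$, so that $b=1$ and $\tau=u=n^{-2/5}$. Let $n_0=1$ and $n_l=2^{n_{l-1}}$. For $l\ge1$, let $\nu$ give the point $2u_{n_l}$ a mass proportional to $1/n_{l-1}\asymp1/\log n_l$. Put $\lambda_n=n^{1/3}$ if $n$ is one of the $n_l$, and $\lambda_n=1$ otherwise. Since $\nu(|x|<2u_{n_l})\lesssim1/n_l$, the hypotheses hold in case (II) with $K_0=1$. We argue along $n=n_l$, where the bound in \eqref{rate} is of order $n^{-2/3}$.

W.h.p.\ all jumps are at least $2u$, and $A$ and \eqref{calm} hold. For $i\in S$ we then have $|Z_{i-1}|\le\Delta$ and $\Delta_i^nX>0>\Delta_{i+1}^nX$. No index outside $S$ is selected, since that part of the proof of Proposition \ref{detect} does not use $K_0$. So
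\[
\widehat S=\{i\in S:Y_i>y_i\},\qquad y_i=u-\eta_i+sZ_{i-1}.
\]
The terms with the factor $2\Delta$ in $\widehat\rho$ are nonnegative. Hence \eqref{onestep} gives
\[
(\widehat\rho-\rho)D\ge\sum_{i\in S}(Y_{i+1}+sY_i)\one_{\{Y_i>y_i\}}-N\Delta .
\]
Given $\mathcal F_0$, the summands are independent with variance at most $2\Delta$. Their means are $s\sqrt\Delta\,\varphi(y_i/\sqrt\Delta)\ge0$, where $\varphi$ is the standard normal density.

A jump of size $2u$ contributes $2ue^{-V}$ to $\eta_i$, with $V$ uniform on $[0,1]$. This is within $\sqrt\Delta$ of $u$ with probability of order $n^{-1/10}$. The number of such jumps is therefore Poisson with mean of order $\lambda n^{-1/10}/\log n\to\infty$, and each has $|y_i|\le2\sqrt\Delta$.

W.h.p.\ the sum thus has conditional mean $\gtrsim\lambda n^{-3/5}/\log n$, while its conditional standard deviation and $N\Delta$ are $O(\lambda n^{-2/3})$. As $0<D\lesssim\lambda$ w.h.p., we conclude that w.h.p.
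\[
\frac{\beta-\widehat\beta_n}{\beta}=\log\frac{\widehat\rho}{\rho}\gtrsim\frac{n^{-3/5}}{\log n},
\]
and \eqref{rate} fails. \qed

\end{document}
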